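# The number variance of complex and symplectic planar Coulomb gases without rotational symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akemann, Byun and Ebke found the bulk and edge number variance of planar complex and symplectic ensembles for radial potentials and centred discs. We remove the rotational symmetry in both classes and both regimes, for potentials that are only $C^2$, and we prove central limit theorems. The counting set may cross the real axis and the edge of the droplet. The main tool is a comparison between the symplectic and complex ensembles that avoids skew-orthogonal polynomials.

## 1. Introduction

Write $z=x+iy$, $dA=dx\,dy/\pi$ and $\Delta=\partial\bar\partial$. The complex ($\beta=2$) and symplectic ($\beta=4$) ensembles are the laws on $\mathbb C^N$ with densities proportional to
$$\prod_{j<k}|z_j-z_k|^2\prod_j e^{-NQ(z_j)},\qquad \prod_{j<k}|z_j-z_k|^2|z_j-\bar z_k|^2\prod_j|z_j-\bar z_j|^2e^{-NQ(z_j)}.$$
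Put $X(f)=\sum_j f(z_j)$. Call $f$ *symmetric* if $f(\bar z)=f(z)$.

**Standing assumption.** $Q\in C^2(\mathbb C)$ is real, $\liminf_{z\to\infty}Q(z)/\log|z|>\beta$, and $Q$ is symmetric if $\beta=4$.

Set $n=\beta N/2$ and $V=2Q/\beta$, so that $NQ=nV$. Let $\check V$ be the largest subharmonic minorant of $V$ that is at most $\log|z|^2+O(1)$ at infinity. By the *droplet* we mean the compact set $S=\{V=\check V\}$. Define
$$\mathcal F(s)=\sqrt{2\pi}\int_{-\infty}^s\frac{\operatorname{erfc}(t)\operatorname{erfc}(-t)}4\,dt .$$

### Known results

Extending [LMS], Akemann, Byun and Ebke [ABE] treated radial $Q$ whose droplet is the unit disc. For $\beta=2,4$ they showed that $\beta\operatorname{Var}X(1_{D(0,a)})/\sqrt{N\Delta Q(a)}$ tends to $2a/\sqrt\pi$ for fixed $a\in(0,1)$. For $a=1-s/\sqrt{2N\Delta Q(1)}$ it tends to $2\mathcal F(s)/\sqrt\pi$. Higher cumulants in radial settings are in [Ch, ABES]. Centred discs in the real Ginibre ensemble are treated in [BL].

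For $\beta=2$, the best general results I know are due to Marzo, Molag and Ortega-Cerdà [MMO].

- Their bulk theorem covers Borel sets compactly contained in the interior of $S$. It assumes that $Q$ is real analytic there and that $\Delta Q>0$ on $S$.
- Their edge theorem assumes that $S$ is simply connected with smooth boundary, and that $Q$ is real analytic and strictly subharmonic near $S$.

For $\beta=4$, I know of no such theorem for general potentials or general sets. Even local limits away from the real axis appear to be known only for exactly solvable models; see the recent account in [AAL].

### New results

A *step function* is a finite real linear combination of indicators of bounded sets of finite perimeter. Let $J_f$ be its jump set and $[f]$ the size of its jump. For $f=1_A$, the set $J_f$ is the reduced boundary of $A$ up to a set of zero length, and $[f]=1$.

For $\beta=4$ we need a transversality condition at the real axis. Let $0<\kappa<1$. Call $f\in BV(\mathbb C)$ *$\kappa$-tame* if there is a set $\Sigma\subset\mathbb R$ of at most $1/\kappa$ points, at mutual distances at least $\kappa$, such that:

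- $f$ is constant on $D\big(x,\kappa\min\{1,\operatorname{dist}(x,\Sigma)\}\big)$ for each $x\in\mathbb R\setminus\Sigma$;
- $|Df|(D(a,r))\le r/\kappa$ for $a\in\Sigma$ and $r\le1$.

For example, let $A$ be bounded with finite perimeter, and suppose that near $\mathbb R$ its boundary consists of finitely many $C^1$ arcs transversal to $\mathbb R$. Then $1_A$ is tame for some $\kappa$. So is the symmetric function $1_A(z)+1_A(\bar z)$, which counts all $2N$ eigenvalues $z_j,\bar z_j$ in $A$.

**Theorem 1 (fixed sets).** Let $f$ be a step function with $\mathcal H^1(J_f\cap\partial S)=0$. If $\beta=4$, assume that $f$ is symmetric and tame. Then
$$\lim_{N\to\infty}\frac{\beta}{\sqrt N}\operatorname{Var}X(f)=\frac1{\pi^{3/2}}\int_{J_f\cap S}[f]^2\sqrt{\Delta Q}\,d\mathcal H^1 .$$

**Theorem 2 (edge).** Suppose that $S$ is a finite union of disjoint closed domains with $C^2$ boundary, and that $\Delta Q>0$ on $\partial S$. Let $\tau\in C^1(\partial S)$ be real, and symmetric if $\beta=4$. Let $A_N$ be obtained from $S$ by moving each $p\in\partial S$ the signed distance $\tau(p)/\sqrt N$ along the inward normal. Then
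$$\lim_{N\to\infty}\frac{\beta}{\sqrt N}\operatorname{Var}X(1_{A_N})=\frac1{\pi^{3/2}}\int_{\partial S}\mathcal F\big(\tau\sqrt{2\Delta Q}\big)\sqrt{\Delta Q}\,d\mathcal H^1 .$$

In both theorems, $N^{-1/4}(X-\mathbb EX)$ also converges in law to a centred Gaussian, whose variance is the displayed limit divided by $\beta$.

The symplectic cases follow from a transfer principle.

**Theorem 3 (transfer).** Let $\beta=4$. Let $f_N$ be real, symmetric and $\kappa$-tame with $\kappa$ fixed, and suppose that $\|f_N\|_\infty+|Df_N|(\mathbb C)$ is bounded. Then
$$\operatorname{Var}X(f_N)=\tfrac12\operatorname{Var}^{\rm cplx}X(f_N)+o(\sqrt N),$$
where the right side refers to the complex ensemble with $2N$ points and potential $Q/2$. If $N^{-1/2}\operatorname{Var}X(f_N)\to v$, then $N^{-1/4}(X(f_N)-\mathbb EX(f_N))$ converges in law to $\mathcal N(0,v)$.

For radial $Q$ and centred discs, Theorems 1 and 2 give the formulas of [ABE]. For $\beta=4$ they extend those formulas to general potentials and sets. For $\beta=2$ they go beyond [MMO] in three ways:

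- Analyticity is not needed.
- In Theorem 1 the set may cross $\partial S$, the droplet may be irregular, and $\Delta Q$ may vanish.
- In Theorem 2 the droplet may have holes and several components.

The arXiv version of [MMO] that I consulted states the edge formula with $|\phi'|\,d\mathcal H^1$ in place of $d\mathcal H^1$, where $\phi$ is the exterior conformal map. That factor cannot be present. Replacing $Q(z)$ by $Q(\lambda z)$ preserves the variance but multiplies that integral by $\lambda$.

I do not treat the $N$-dependent or origin-singular radial potentials allowed in [ABE]. For $\beta=4$, I also do not treat boundaries tangent to $\mathbb R$.

**Sources of ideas.** Estimating cumulants by traces and commutators follows [So, BD]. Lemma 4 is a spherical analogue of the classical Lipschitz variance bound on the line; see [BD]. The upper bound in Lemma 6 is the argument of Cronvall and Wennman [CW]. The edge case of that lemma is due to [HW, CW] for analytic potentials. Section 7 adapts the random Lagrange polynomials used by Ameur and Romero [AR].

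## 2. Preliminaries

Throughout, $n$ is large, $L=\log n$, and $c,C>0$ do not depend on $n$. The symbol $\|\cdot\|$ denotes an $L^2$ or operator norm. The Hilbert–Schmidt and trace norms are $\|\cdot\|_{HS}$ and $\|\cdot\|_{tr}$. Fix a smooth even $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $(-2,2)$.

We use the following standard facts [ST, HM]. The function $\check V$ is locally $C^{1,1}$, it equals $\log|z|^2+O(1)$ at infinity, and $\Delta\check V=1_S\Delta V$ a.e. Every weighted polynomial $u=pe^{-nV/2}$ with $\deg p\le n$ satisfies
$$|u|^2\le e^{-n(V-\check V)}\max_S|u|^2. \tag{1}$$

Fix a disc $\Omega=D(0,R_0)$, with $R_0\ge3$, that contains the $1$-neighbourhood of $S$ and outside which $V-\check V\ge c\log|z|$.

By Taylor's formula, on any disc of radius $O(n^{-1/2})$ centred in $\Omega$ we have $|u|\asymp|g|$, where $g$ is holomorphic with the same zeros as $u$. Apply the mean value inequality at a point of $S$ where $|u|$ is maximal. This gives
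$$\max|u|^2\le Cn\int_\Omega|u|^2dA,\qquad \max|u|^2\le Cn^2\int_\Omega y^2|u|^2dA. \tag{2}$$
The second bound uses the subharmonicity of $\log|g|$ and Jensen's inequality. It also uses that the mean of $\log(ny^2)$ over any disc of radius $n^{-1/2}$ is bounded below.

Given the other points, $z_j$ has density proportional to $|u|^2$ or $y^2|u|^2$ for some weighted polynomial $u$. By (1) and (2), all points lie in $\Omega$ with probability $1-O(e^{-cn})$. Since $|X(f)|\le n\|f\|_\infty$, conditioning on this event affects none of the theorems. **From now on both ensembles are conditioned on it.**

Let $H=\{pe^{-nV/2}:\deg p<n\}\subset L^2(\Omega,dA)$. Let $P$ be the orthogonal projection onto $H$, and $K$ its kernel, extended by zero outside $\Omega^2$. By (1) and (2),
$$K(z,z)\le Cn\,e^{-n(V-\check V)(z)}. \tag{3}$$
The complex ensemble with $n$ points and potential $V$ is determinantal with kernel $K$. Let $\sigma_2(f)$ be the standard deviation of $X(f)$ in that ensemble, and $\sigma_4(f)$ the one in the symplectic ensemble. Both are seminorms, and
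$$\sigma_2(f)^2=\tfrac12\|[P,f]\|_{HS}^2=\tfrac12\iint|f(z)-f(z')|^2|K(z,z')|^2\,dA\,dA\le Cn\int f^2dA. \tag{4}$$

For a finite rank operator $B$ and a bounded real function $h$, put
$$c_k(B,h)=\partial_t^k\big|_{t=0}\log\det\big(1+B(e^{th}-1)\big).$$
Expanding the logarithm writes $c_k(B,h)$ as a fixed linear combination of the traces
$$\operatorname{Tr}(h^{k_1}B\cdots h^{k_m}B),\qquad k_i\ge1,\quad \textstyle\sum k_i=k. \tag{5}$$
For $k\ge2$ the coefficients sum to zero, because $\log(1+(e^t-1))=t$.

Suppose $B$ is an orthogonal projection and $\|h\|_\infty\le C$. Then $\|Bh^i(1-B)h^jB\|_{tr}\le C_{ij}\|[B,h]\|_{HS}^2$. Removing the inner projections in (5) one at a time reduces every trace to $\operatorname{Tr}(h^kB)$, up to errors of this size. Hence
$$c_2(B,h)=\tfrac12\|[B,h]\|_{HS}^2,\qquad |c_k(B,h)|\le C_k\|[B,h]\|_{HS}^2\quad(k\ge2). \tag{6}$$
The cumulants of $X(h)$ in the complex ensemble are the $c_k(P,h)$.

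## 3. Variance bounds at every scale

Given $a\in\mathbb C$ and $\ell>0$, put $\zeta=(z-a)/\ell$ and $\omega=(1+|\zeta|^2)^{-1/2}$. The associated chordal distance is $d(z,z')=|\zeta-\zeta'|\,\omega\,\omega'$.

**Lemma 4.** Let $w$ be any measurable function on $\Omega$ that is bounded above and below by positive numbers. Let $P_w$ be the orthogonal projection onto $wH$. If $g$ is $1$-Lipschitz for $d$, then $\|[P_w,g]\|_{HS}\le1$.

*Proof.* The operator $B=\omega P_w\omega+\zeta\omega P_w\bar\zeta\omega$ is positive and has trace $n$. Its range consists of polynomials of degree at most $n$ times a fixed function, so its rank is at most $n+1$. Therefore $\operatorname{Tr}B^2\ge n^2/(n+1)$.

Let $K_w$ be the kernel of $P_w$. The kernel of $B$ is $K_w\,\omega\omega'(1+\zeta\bar\zeta')$, whose squared modulus is $|K_w|^2(1-d^2)$. Since $\iint|K_w|^2=n$, we get
$$\iint d^2|K_w|^2\le n-\frac{n^2}{n+1}<1.\qquad\square$$

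In particular, if $g$ is supported in a disc of radius $\ell$ and $|\nabla g|\le1/\ell$, then $\|[P_w,g]\|_{HS}$ is bounded by an absolute constant.

Let $f_r$ be the convolution of $f$ with a standard mollifier supported in $D(0,r)$. If $f\in BV\cap L^\infty$ and $U_r$ is the $r$-neighbourhood of $U$, then
$$\int_U|f-f_r|^2dA\le Cr\|f\|_\infty|Df|(U_r). \tag{7}$$

**Lemma 5.** For $f\in BV(\mathbb C)\cap L^\infty$,
$$\sigma_2(f_r)^2\le Cr^{-1}\|f\|_\infty|Df|(\mathbb C),\qquad \sigma_2(f)^2\le C\sqrt n\,\|f\|_\infty|Df|(\mathbb C).$$

*Proof.* Take a partition of unity $(\psi_k)_{k\in r\mathbb Z^2}$ with $\operatorname{supp}\psi_k\subset D(k,2r)$ and $|\nabla\psi_k|\le C/r$. Let $o_k$ be the mean oscillation of $f$ on $D(k,4r)$. Then $o_k\le2\|f\|_\infty$, and Poincaré's inequality gives $\sum o_k\le C|Df|(\mathbb C)/r$.

The function $(f_r-f_{2r})\psi_k$ has gradient at most $Co_k/r$. By bounded overlap, (4) and Lemma 4,
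$$\sigma_2(f_r-f_{2r})^2\le C\sum o_k^2\le Cr^{-1}\|f\|_\infty|Df|(\mathbb C).$$
Sum the square roots over the scales $2^jr$, $j\ge0$, using that $f_{2^jr}\to0$ uniformly. This proves the first bound. For the second, take $r=n^{-1/2}$ and apply (4) and (7) to $f-f_r$. $\square$

## 4. Local limits for $C^2$ potentials

In this section and the next, write $\zeta=\xi+i\eta$. By the Bargmann transform, the entire functions with $\|g\|_*^2:=\int|g|^2e^{-2\xi^2}dA<\infty$ are exactly
$$g(\zeta)=\int\gamma(t)e^{2t\zeta-t^2}dt,\qquad\gamma\in L^2(\mathbb R),$$
and $\|g\|_*^2=\sqrt{\pi/2}\int|\gamma|^2$.

For $b\in\{0,\infty\}$, let $\mathcal B_b$ be the subspace on which $\gamma$ vanishes for $t>b$. Its reproducing kernel, multiplied by $e^{-\xi^2-\xi'^2}$, is
$$K_b(\zeta,\zeta')=\sqrt{2/\pi}\int_{-\infty}^be^{2it(\eta-\eta')-(\xi-t)^2-(\xi'-t)^2}dt .$$
In particular $|K_\infty(\zeta,\zeta')|^2=e^{-|\zeta-\zeta'|^2}$.

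**Lemma 6.** Let $p_n\to p$ with $\Delta V(p)>0$, and put $\rho_n=\Delta V(p_n)$. Consider two cases.

- *Bulk:* $p\in\operatorname{int}S$, $\nu_n=1$ and $b=\infty$.
- *Edge:* $S$ is as in Theorem 2, $p_n\in\partial S$ has outward unit normal $\nu_n$, and $b=0$.

Put $z_n(\zeta)=p_n+\nu_n\zeta/\sqrt{n\rho_n}$. Then, locally uniformly,
$$(n\rho_n)^{-1}|K(z_n(\zeta),z_n(\zeta'))|\to|K_b(\zeta,\zeta')|.$$

*Proof.* By Taylor's formula there are quadratic polynomials $q_n$ such that $\Psi_n:=nV\circ z_n-2\operatorname{Re}q_n\to2\xi^2$ locally uniformly.

Put $W_n=n(V-\check V)\circ z_n$. In the bulk case $W_n\to W:=0$. In the edge case $W_n\ge0$ and $W_n(0)=0$, while $\Delta W_n\to1_{\{\xi>0\}}$ a.e. and locally boundedly. By Harnack's inequality and interior estimates, $(W_n)$ is precompact for locally uniform convergence. Any limit vanishes for $\xi<0$ and differs from $2\xi_+^2$ by a harmonic function. Hence $W_n\to W:=2\xi_+^2$.

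To $u=\mathsf pe^{-nV/2}\in H$ associate the entire function $g=(n\rho_n)^{-1/2}(\mathsf p\circ z_n)e^{-q_n}$, with norm
$$\|g\|_n^2:=\|u\|^2=\int_{z_n^{-1}(\Omega)}|g|^2e^{-\Psi_n}dA.$$
Let $k_n$ be the reproducing kernel of this space. By (3), $k_n(\zeta,\zeta)\le Ce^{\Psi_n-W_n}$, so the $k_n$ form a normal family. By polarisation it suffices to show that $k_n(\zeta,\zeta)=\sup|g(\zeta)|^2/\|g\|_n^2$ tends to the corresponding supremum over $\mathcal B_b$.

*Upper bound.* A locally uniform limit $g$ of functions with $\|g_n\|_n\le1$ satisfies $\|g\|_*\le1$ and $|g|^2\le Ce^{2\xi^2-W}$. In the edge case $g$ is therefore bounded for $\xi>0$. Let $\varphi\in C_c^\infty(0,\infty)$. Parseval's identity on the line $\operatorname{Re}\zeta=\xi$ bounds $|\int\gamma e^{-t^2}\varphi\,dt|$ by a constant times the $L^1$ norm of the Fourier transform of $\varphi e^{-2t\xi}$. This norm tends to $0$ as $\xi\to\infty$. So $g\in\mathcal B_b$ in both cases, which gives the upper bound.

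*Lower bound.* By density, it suffices to approximate those $g$ with $\gamma\in C_c^\infty(-\infty,b)$. For such $g$, Plancherel's theorem gives $\int|g|^2e^{W-2\xi^2}dA<\infty$.

Let $\mu$ be a smooth probability measure supported in $D(-2,1)$. The function
$$\theta(\zeta)=\log(1+|\zeta|^2)-\int\log|\zeta-\zeta'|^2d\mu(\zeta')$$
is bounded. Fix a large $R$ and put $\Phi=\Psi_n-W_n+\theta(\cdot/R)$. We have $\Delta(\Psi_n-W_n)\ge0$ everywhere, and $\Delta(\Psi_n-W_n)\ge1/2$ on $D(-2R,R)$ for large $n$. Hence
$$\Delta\Phi\ge R^{-2}(1+|\zeta/R|^2)^{-2}.$$

Hörmander's estimate [Hö] states that if $\Delta\Phi\ge\lambda$, with $\lambda$ positive and continuous, then $\bar\partial v=h$ has a solution with $\int|v|^2e^{-\Phi}\le2\int|h|^2e^{-\Phi}/\lambda$. Apply it with $h=g\,\bar\partial[\chi(|\zeta|/R)]$ to get
$$\limsup_n\int|v|^2e^{W_n-\Psi_n}dA\le C\int_{|\zeta|\ge R}|g|^2e^{W-2\xi^2}dA=:\varepsilon_R^2 .$$
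Here $C$ does not depend on $R$, so $\varepsilon_R\to0$ as $R\to\infty$.

The function $g_n=\chi(|\zeta|/R)g-v$ is entire. The corresponding entire function $\mathsf p$ lies in $L^2(e^{-n\check V})$, so it is a polynomial of degree less than $n$. Since $W_n\ge0$, we have $\|g_n\|_n\le\|g\|_*+\varepsilon_R+o(1)$. Since $v$ is holomorphic in $D(0,R)$, we have $|g_n(\zeta)-g(\zeta)|\le C_\zeta\varepsilon_R+o(1)$ for fixed $\zeta$. Let $n\to\infty$ and then $R\to\infty$. $\square$

Put $\rho=1_S\Delta V$. Then, locally uniformly for $(z,\zeta)\in(\mathbb C\setminus\partial S)\times\mathbb C$,
$$n^{-2}|K(z,z+\zeta/\sqrt n)|^2\to\rho(z)^2e^{-\rho(z)|\zeta|^2}. \tag{8}$$
Where $\rho>0$ this is Lemma 6, and outside $S$ it follows from (3). In the remaining case, $p_n\to p\in\operatorname{int}S$ with $\Delta V(p)=0$. Then $nV$ is harmonic up to $o(1)$ on $D(p_n,R/\sqrt n)$. So $K(p_n,p_n)\le(1+o(1))n/R^2$ for every $R$, and (8) follows by Cauchy–Schwarz.

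## 5. The complex ensemble

Let $f$ be as in Theorem 1, or let $f=1_{A_N}$ as in Theorem 2. We show that
$$\frac{\sigma_2(f)^2}{\sqrt n}\to\frac1{2\pi^{3/2}}\int_{J_f}[f]^2\sqrt\rho\,d\mathcal H^1\quad\text{or}\quad\frac1{2\pi^{3/2}}\int_{\partial S}\mathcal F\big(\tau\sqrt{2\Delta Q}\big)\sqrt\rho\,d\mathcal H^1, \tag{9}$$
respectively. Split the double integral (4) as $I_{\rm near}+I_{\rm far}$, according to whether $|z-z'|<R/\sqrt n$ or not.

**The far part.** Put $t_R(z)=\int_{|z'-z|\ge R/\sqrt n}|K(z,z')|^2dA(z')$, so that $t_R\le Cn$. Let $r=M/\sqrt n$ with $M\ge1$. By Lemma 5,
$$I_{\rm far}\le C\sqrt n/M+4\int|f-f_r|^2\,t_R\,dA. \tag{10}$$

In Theorem 1, (8) and the reproducing property give $t_R/n\to\rho e^{-\rho R^2}\le R^{-2}$, uniformly outside any neighbourhood $U$ of $\partial S$. By (7) and (10),
$$\limsup_n n^{-1/2}I_{\rm far}\le C/M+CM/R^2+CM|Df|(\overline U).$$
The hypothesis means that $|Df|(\partial S)=0$. Shrink $U$ and take $M=R$.

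In Theorem 2, $f-f_r$ is supported within distance $CM/\sqrt n$ of $\partial S$. We have $\int|K_0(\zeta,\zeta')|^2dA(\zeta')=K_0(\zeta,\zeta)$. So Lemma 6 gives $\lim_R\limsup_n\sup t_R/n=0$, where the supremum is over that strip. Use (7) and (10), and let $M\to\infty$ last.

In both cases, $\lim_{R\to\infty}\limsup_n n^{-1/2}I_{\rm far}=0$.

**The near part in Theorem 1.** We have
$$\frac{I_{\rm near}}{\sqrt n}=\frac1{2\pi}\int_{|\zeta|<R}\int n^{-2}|K(z,z+\zeta/\sqrt n)|^2\,d\mu_{n,\zeta}(z)\,dA(\zeta),$$
where $d\mu_{n,\zeta}=\sqrt n\,|f(z+\zeta/\sqrt n)-f(z)|^2dx\,dy$ has mass at most $C|\zeta|$.

These measures converge weakly to $[f]^2|\zeta\cdot\nu_f|\,\mathcal H^1|_{J_f}$, where $\nu_f$ is the normal to $J_f$. Indeed, by the slicing theory of $BV$ functions [AFP, §3.11], on almost every line parallel to $\zeta$ the function $f$ is piecewise constant, with finitely many jumps. These lie on $J_f$ and have size $[f]$. The convergence is immediate on each such line. Dominated convergence and the area formula then integrate it over the lines.

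The limit measure does not charge $\partial S$, and $|K|\le Cn$, so we may insert (8). Now let $R\to\infty$ and use
$$\int|\zeta\cdot\nu_f|\,\rho^2e^{-\rho|\zeta|^2}dA(\zeta)=\sqrt{\rho/\pi}.$$
This gives the first limit in (9).

**The near part in Theorem 2.** Here $I_{\rm near}$ is the integral of $|K|^2$ over the near pairs with $z\in A_N$ and $z'\notin A_N$. Use the coordinates
$$z=p+\frac{\nu(p)\xi}{\sqrt{n\rho(p)}},\qquad z'=p+\frac{\nu(p)\zeta'}{\sqrt{n\rho(p)}},\qquad p\in\partial S.$$
Then $dA(z)=(1+o(1))\,d\mathcal H^1(p)\,d\xi/(\pi\sqrt{n\rho(p)})$. The set $A_N$ converges to the half-plane $\{\xi'<-s\}$, where $s=\tau(p)\sqrt{\Delta Q(p)}$.

Apply Lemma 6 and then let $R\to\infty$. The limit of $n^{-1/2}I_{\rm near}$ is the integral over $\partial S$ of $\sqrt\rho$ times
$$\frac1\pi\int_{\xi<-s}\int_{\xi'>-s}|K_0(\xi,\zeta')|^2dA(\zeta')\,d\xi .$$
By Plancherel's theorem in $\eta'$, this expression equals
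$$\frac1\pi\int_{-\infty}^0\frac{\operatorname{erfc}(\sqrt2(t+s))\operatorname{erfc}(-\sqrt2(t+s))}4\,dt=\frac{\mathcal F(\sqrt2s)}{2\pi^{3/2}}.$$

This proves (9), and with it Theorems 1 and 2 for $\beta=2$. By (6), every cumulant of order at least two is $O(\sqrt n)$. This gives the central limit theorems for $\beta=2$.

## 6. The symplectic ensemble away from the real axis

From now on $\beta=4$ and $n=2N$. Fix $a\in\mathbb R$ with $|a|\le R_0+1$, and a scale $\ell\in[n^{-1/2},1]$. All estimates below are uniform in $a$ and $\ell$. With $\zeta$ and $\omega$ as in Section 3, put
$$Y=\frac{\operatorname{Im}\zeta}{1+|\zeta|^2},\qquad H_0=\omega^{-1}H.$$
Let $P_0$ be the orthogonal projection onto $H_0$. The function $Y$ is a Cartesian coordinate on the Riemann sphere of diameter one, so it is $1$-Lipschitz for $d$.

Up to sign, the symplectic interaction is the Vandermonde determinant of $z_1,\bar z_1,\dots,z_N,\bar z_N$ times $\prod(z_j-\bar z_j)$. By de Bruijn's formula (see [Ka]), the partition function with a symmetric weight $w$ is a constant multiple of
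$$\operatorname{Pf}\Big(\int y\,z^j\bar z^k\,w\,dA\Big)_{0\le j,k<n}.$$
For $w=1_\Omega e^{-nV}$, this matrix represents the form $\ell\langle Yu,v\rangle$ on $H_0$. Since the partition function is positive, $P_0YP_0$ is invertible on $H_0$.

Let $G$ be its inverse, extended by zero on $H_0^\perp$, and put $\Pi=GY$. Then $G=G^*$, $\Pi P_0=P_0$ and $P_0\Pi=\Pi$. Squaring the Pfaffians gives, for bounded symmetric $h$,
$$\big(\mathbb Ee^{tX(h)}\big)^2=\det\big(1+\Pi(e^{th}-1)\big). \tag{11}$$
So the cumulants of $X(h)$ are $\frac12c_k(\Pi,h)$.

The operator $G$ can be large, because $Y$ changes sign. The next lemma controls it.

**Lemma 7.** $\|YGY\|\le1/2$.

*Proof.* The antiunitary involution $f(z)\mapsto\overline{f(\bar z)}$ preserves $H_0$ and anticommutes with $Y$. It therefore anticommutes with $G$ and with $YGY$. Thus both $\lambda$ and $-\lambda$ are eigenvalues of $YGY$, where $\lambda=\|YGY\|>0$. On the span of two corresponding eigenvectors we have $\|YGYf\|=\lambda\|f\|$.

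In this two-dimensional space, choose a unit vector $f$ such that the polynomial factor of $u=GYf$ vanishes at $a$. Then $\|Yu\|=\lambda$, and $v=u/\zeta$ is a nonzero element of $H_0$. Since $P_0Yu=P_0Yf$, we have $\langle Yu,v\rangle=\langle f,Yv\rangle$. On the other hand,
$$\operatorname{Im}\langle Yu,v\rangle=\int Y\,\operatorname{Im}\zeta\,|v|^2dA=\int Y^2(1+|\zeta|^2)|v|^2dA=\|Yv\|^2+\|Yu\|^2 .$$
Hence $2\lambda\|Yv\|\le\|Yv\|$. $\square$

**Proposition 8.** Fix a compact set $\Gamma\subset\mathbb C\setminus\mathbb R$. Let $h$ be real and symmetric on $\Omega$, with $|h|\le C$, and suppose that $h$ vanishes unless $\zeta\in\Gamma$. Then
$$\big|\sigma_4(h)-\sigma_2(h)/\sqrt2\big|\le CL,\qquad |c_k(\Pi,h)|\le C_k(\sigma_2(h)+L)^2\quad(k\ge2).$$

*Proof.* **Step 1: a regularised weight.** Put $\vartheta=\max(|Y|,n^{-2})$. On $\Omega$ we have $\omega\ge c\ell\ge cn^{-1/2}$. Let $u\in H_0$ and apply (2) to $\omega u\in H$. This gives
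$$\|u\|\le C\sqrt n\,\|\omega u\|\le Cn^{3/2}\|y\omega u\|\le Cn^{3/2}\|Yu\|.$$
So $\|\vartheta u\|\le2\|Yu\|$ on $H_0$. Use this with Lemma 7, take adjoints, and use it again. We obtain
$$\|\vartheta\Pi\|\le1,\qquad\|\vartheta G\vartheta\|\le2. \tag{12}$$
Let $P_1$ be the orthogonal projection onto $\vartheta H_0$.

Call a real function $\psi$ a *cutoff* if, as a function of $\zeta$, it has bounded Lipschitz constant and is supported in a fixed compact subset of $\mathbb C\setminus\mathbb R$. On its support, $\vartheta=|Y|\ge c$. Multiplication by $Y^{\pm1}$, $\vartheta^{\pm1}$, $\log\omega$ or $\log\vartheta$ therefore takes cutoffs to cutoffs. By Lemma 4, $\|[P_w,\psi]\|_{HS}\le C$ for every weight $w$.

**Step 2: changing the weight has a small local effect.** We claim that for every cutoff $\psi$,
$$\|(P-P_0)\psi\|_{HS}+\|(P_1-P_0)\psi\|_{HS}\le CL. \tag{13}$$
Let $(H',\varphi)$ be either $(H,-\log\omega)$ or $(H_0,\log\vartheta)$. Then $\|\varphi\|_\infty\le CL$. Let $R_s$ be the orthogonal projection onto $e^{s\varphi}H'$.

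Differentiating $R_se^{s\varphi}u=e^{s\varphi}u$, for $u\in H'$, gives $\dot R_sR_s=(1-R_s)\varphi R_s$. Adding the adjoint gives $\dot R_s=[T,R_s]$, where $T=[\varphi,R_s]$. Now
$$T\psi=\varphi[R_s,\psi]+[\varphi\psi,R_s],\qquad TR_s\psi=T[R_s,\psi]+T\psi R_s.$$
By Lemma 4, both have Hilbert–Schmidt norm $O(L)$. So $\|\dot R_s\psi\|_{HS}\le CL$. Integrating over $s\in[0,1]$ proves (13).

**Step 3: $\Pi$ is locally close to $P_0$.** Put $E=\Pi-P_0$. Write $\approx$ for equality up to $O(L)$ in Hilbert–Schmidt norm. Let $B=\vartheta G\vartheta$, so that $B=BP_1$. For a cutoff $\psi$, put $\psi'=Y\psi/\vartheta$. By (12), (13) and Lemma 4,
$$\vartheta\Pi\psi=BP_1\psi'\approx BP_0\psi'\approx B\psi'P_0=\vartheta\Pi\psi P_0\approx\vartheta\Pi P_0\psi=\vartheta P_0\psi .$$
We also have the identity $E^*\psi=YE(\psi/Y)+[Y,P_0](\psi/Y)$. Since $|Y|\le\vartheta$ and $\|[Y,P_0]\|_{HS}\le1$, it follows that
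$$\|\vartheta E\psi\|_{HS}+\|\psi E\|_{HS}\le CL. \tag{14}$$

**Step 4: trace norm bounds.** Fix a cutoff $\psi$ equal to $1$ on $\Gamma$, and put $\hat E=\psi E\psi$. Then $\|\hat E\|\le C$ by (12), and $\|\hat E\|_{HS}\le CL$ by (14). Since $EP_0=0$ and $\vartheta E=P_1\vartheta E$, we have
$$\hat EP_0=(\psi E)[\psi,P_0],\qquad(1-P_0)\hat E=\big((1-P_0)(\psi/\vartheta)P_1\big)(\vartheta E\psi).$$
By (13), (14) and Lemma 4, each right side is a product of two operators of Hilbert–Schmidt norm $O(L)$. Hence
$$\|\hat E-P_0\hat E(1-P_0)\|_{tr}\le CL^2. \tag{15}$$

**Step 5: cumulants.** Put $s=\|[P_0,h]\|_{HS}$. Since $h=\psi h$, (4) and (13) give $s=\sqrt2\,\sigma_2(h)+O(L)$.

In each trace (5) we may replace $\Pi$ by $P_0+\hat E$. Expand the product. A term with at least two factors $\hat E$ is $O(L^2)$. A term with exactly one has the form $\operatorname{Tr}(\hat ED)$, where $D$ is a product of factors $h$ and $P_0$. Such a $D$ satisfies $\|D\|\le C$ and $\|(1-P_0)DP_0\|_{HS}\le Cs$. By (15), the term is $O(L^2+Ls)$. Therefore
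$$c_k(\Pi,h)=c_k(P_0,h)+O(L^2+Ls).$$
The cumulant bound now follows from (6). For $k=2$, (6) and (11) give $\sigma_4(h)^2=s^2/4+O(L^2+Ls)$. Hence $\sigma_4(h)=s/2+O(L)$. $\square$

## 7. Smooth statistics across the real axis

**Lemma 9.**

(a) If $h$ is supported in a disc of radius $4n^{-1/2}$ and $|h|\le C$, then $\sigma_4(h)\le CL$.

(b) Let $n^{-1/2}\le\ell\le1$. If $g\in C^2$ is symmetric, is supported in a disc of radius $C\ell$, and satisfies $|\Delta g|\le C\ell^{-2}$, then $\sigma_4(g)\le CL$.

*Proof.* Put
$$F(z)=\prod_j(z-z_j)(z-\bar z_j),\qquad u=Fe^{-nV/2},\qquad u_j=\frac{u}{(z-z_j)(z-\bar z_j)}.$$
Let $m=\max|u|$ and $m_j=\max|u_j|$. By (1), $m\le Cm_j$.

Given the other points, $z_j$ has density $y^2|u_j|^2/\int_\Omega y^2|u_j|^2dA$ on $\Omega$. By (2),
$$\mathbb P\big(|\operatorname{Im}z_j|\,|u_j(z_j)|\le e^{-t}m_j\big)\le Cn^2e^{-2t}.$$
Note that $|F'(z_j)|e^{-nV(z_j)/2}=2|\operatorname{Im}z_j|\,|u_j(z_j)|$. Let $t\ge L$. Outside an event of probability $Cn^3e^{-2t}$, we thus have
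$$|F'(\lambda)|e^{-nV(\lambda)/2}\ge ce^{-t}m\quad\text{for every zero }\lambda\text{ of }F. \tag{16}$$

(a) Assume (16), and suppose the disc contains a zero $\lambda$. On $D(\lambda,16n^{-1/2})$ write $|u|\asymp|v|$, with $v$ holomorphic. The function $v/(z-\lambda)$ has modulus at least $ce^{-t}m$ at $\lambda$, and at most $C\sqrt n\,m$ on the boundary circle. By Jensen's formula, $D(\lambda,8n^{-1/2})$ contains at most $Ct$ zeros. So $\mathbb P(|X(h)|>Ct)\le Cn^3e^{-2t}$ for all $t\ge L$, which proves (a).

(b) Take an independent copy of the ensemble, marked by tildes, and assume (16) for both. Since $\deg(\tilde F-F)<n$, Lagrange interpolation at the zeros of $F$ gives
$$\Big|\frac{\tilde F(z)}{F(z)}-1\Big|=\Big|\sum_\lambda\frac{\tilde F(\lambda)}{F'(\lambda)(z-\lambda)}\Big|\le Ce^t\,\frac{\tilde m}m\sum_\lambda\frac1{|z-\lambda|}. \tag{17}$$
Multiplying by $|u|$ gives $|u|\le\tilde m+Ce^t\tilde m\sum_\lambda|z-\lambda|^{-1}$. Integrate this over $\Omega$. By (2), $\int_\Omega|u|\,dA\ge cm/n$, so $m\le Cn^2e^t\tilde m$. By symmetry, $\tilde m\le Cn^2e^tm$.

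Let $r(z)$ be the distance from $z$ to the zeros of $F\tilde F$. Then (17), and its version with $F$ and $\tilde F$ exchanged, give
$$\big|\log|\tilde F/F|\big|\le Ct+\log_+\frac1{n\,r(z)}\qquad\text{on }\mathbb C.$$
The last term has integral $O(1/n)$. Also $\int|\Delta g|\,dA\le C$ and $|\Delta g|\le Cn$. Therefore
$$2\,|\tilde X(g)-X(g)|=\Big|\int\Delta g\,\log|\tilde F/F|^2dA\Big|\le Ct .$$
This holds with probability at least $1-Cn^3e^{-2t}$, for every $t\ge L$. Hence $2\sigma_4(g)^2=\mathbb E(\tilde X(g)-X(g))^2\le CL^2$. $\square$

The functions in (a) also satisfy $\sigma_2\le C$, by (4). So do those in (b) when $|\nabla g|\le C/\ell$, by Lemma 4.

## 8. Proof of Theorem 3 and of the symplectic formulas

Write $f=f_N$ and fix $0<\delta<\kappa/8$. Put $\chi_{a,\ell}(z)=\chi(|z-a|/\ell)$ and $\ell_j=2^{-j}\delta$. Choose $J$ with $n^{-1/2}\le\ell_J<2n^{-1/2}$. In this section, constants depend on $\delta$ only where this is indicated.

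**Near a crossing point.** Let $a\in\Sigma$. We may assume $|a|\le R_0+1$, since otherwise $\chi_{a,\delta}$ vanishes on $\Omega$. Decompose
$$f\chi_{a,\delta}=f\chi_{a,\ell_J}+\sum_{j=0}^{J-1}(g_j+h_j),$$
where
$$g_j+h_j=f\,(\chi_{a,\ell_j}-\chi_{a,\ell_{j+1}}),\qquad g_j=f\,(\chi_{a,\ell_j}-\chi_{a,\ell_{j+1}})\,\chi\Big(\frac{16y}{\kappa\ell_j}\Big).$$
All these functions are symmetric. The term $f\chi_{a,\ell_J}$ is covered by Lemma 9(a).

On the support of the factor multiplying $f$ in $g_j$, we have $|y|\le\kappa\ell_j/8$ and $\operatorname{dist}(x,\Sigma)\ge\ell_j/4$. By tameness, $f$ is locally constant there. So $g_j$ is smooth, with $k$-th derivatives $O(\ell_j^{-k})$, and Lemma 9(b) applies.

The function $h_j$ is supported where $|z-a|\le2\ell_j$ and $|y|\ge\kappa\ell_j/16$. By tameness, $|Dh_j|(\mathbb C)\le C\ell_j$. Apply Lemma 5, and Proposition 8 at scale $\ell_j$. They give
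$$\sigma_2(h_j)+\sigma_4(h_j)\le Cn^{1/4}\ell_j^{1/2}+CL.$$
Summing over the $O(L)$ scales, we get
$$(\sigma_2+\sigma_4)(f\chi_{a,\delta})\le C\delta^{1/2}n^{1/4}+CL^2 .$$

**The remainder.** Put
$$f^*=f\,\Big(1-\sum_{a\in\Sigma}\chi_{a,\delta}\Big)\chi(|z|/R_0),\qquad g=f^*\chi\Big(\frac{8y}{\kappa\delta}\Big),\qquad h=f^*-g.$$
The last factor in $f^*$ equals $1$ on $\Omega$. As before, $g$ is smooth, with bounds depending on $\delta$, so Lemma 9(b) applies with $\ell=1$. Consequently
$$(\sigma_2+\sigma_4)(f-h)\le C\delta^{1/2}n^{1/4}+C_\delta L^2. \tag{18}$$

The function $h$ is supported in a compact subset of $\mathbb C\setminus\mathbb R$ that does not depend on $n$. Proposition 8, with $a=0$ and $\ell=1$, gives $|\sigma_4(h)-\sigma_2(h)/\sqrt2|\le C_\delta L$. Together with (18), this yields
$$\limsup_n\,n^{-1/4}\big|\sigma_4(f)-\sigma_2(f)/\sqrt2\big|\le C\delta^{1/2}.$$
By Lemma 5, $\sigma_2(f)\le Cn^{1/4}$. Letting $\delta\to0$ proves the variance statement of Theorem 3.

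**The central limit theorem.** Put $Z=n^{-1/4}(X(h)-\mathbb EX(h))$. By (18), $\sigma_2(h)=O(n^{1/4})$. So Proposition 8 shows that $Z$ has bounded variance and that its cumulants of order at least three tend to zero. The method of moments, applied along subsequences, gives
$$\mathbb Ee^{itZ}-e^{-t^2\operatorname{Var}(Z)/2}\to0.$$
By (18), replacing $h$ by $f$ changes each term by at most $C|t|\delta^{1/2}+o(1)$. Letting $\delta\to0$ completes the proof of Theorem 3. $\square$

**Theorems 1 and 2 for $\beta=4$.** Theorem 3 applies directly to the function in Theorem 1.

In Theorem 2 the droplet is invariant under conjugation, so its outward normal at each real boundary point is $\pm1$. There are therefore finitely many such points. Near each of them, $\partial A_N$ is a graph $x=\gamma_N(y)$ with uniformly bounded slope. Elsewhere, $\partial A_N$ stays a fixed distance from $\mathbb R$. Hence the functions $1_{A_N}$ are $\kappa$-tame for a fixed $\kappa$. Their total variations are bounded, so Theorem 3 applies here too.

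In both cases $4\sigma_4(f)^2=2\sigma_2(f)^2+o(\sqrt N)$. Insert (9) and use $n\Delta V=N\Delta Q$. This gives the stated limits, and Theorem 3 gives the central limit theorems. $\square$
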